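\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{{\mathbb T^2}}
\newcommand{\TL}{{\mathbb T_L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathbf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\WW}{\mathsf W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\jp}[1]{\langle #1\rangle}
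\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title[The optimal error term in random matching]{The optimal error term in
two-dimensional random bipartite matching with power cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the optimal matching of two independent samples of $n$ uniform points
on the two-dimensional flat torus, the cost being the $p$-th power of the
distance, $p>1$. We prove that the cost equals $\kappa_p(\ln n/(2\pi n))^{p/2}$
up to a relative error of order $1/\ln n$ in $L^1$, and that no deterministic
quantity approximates it to a better order. The corresponding upper bound holds
for the energy of the associated $q$-Poisson equation, at every regularization
scale down to the microscopic one. For $p\ne2$ the constant $\kappa_p$ was known
without a rate; for $p=2$ we remove a factor $\ln\ln n$ from the error.
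\end{abstract}

\maketitle

\section{Introduction and main result}

Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent points of the flat torus
$\T=\R^2/\Z^2$, each distributed according to the Lebesgue measure $\mm$, and let
$\mu^n$, $\nu^n$ be the empirical measures of the two samples. Given $p>1$ and
the flat distance $\dd$, we study, for large $n$, the matching cost
\[
W_p^p(\mu^n,\nu^n)=\min_{\pi\in S_n}\frac1n\sum_{i=1}^n\dd(X_i,Y_{\pi(i)})^p .
\]

Its order $(\ln n/n)^{p/2}$ goes back to \cite{AKT}. For $p=2$ the constant
$1/(2\pi)$ was predicted in \cite{CLPS}, together with a correction of order
$1/n$, and it was established in \cite{AST}. The error was then estimated in
\cite{AG}. The best bound we know of is $O(\ln\ln n/n)$, proved in \cite{GHO} for
the matching of $\mu^n$ to $\mm$. For that same quadratic problem, \cite{FM}
shows that the fluctuations have order $1/n$ and finds their limit law.

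For general $p$, Ambrosio, Vitillaro and Trevisan \cite{AVT} compared the cost
with the energy of a nonlinear PDE. Let $q=p/(p-1)$, let $P_t$ be the heat
semigroup, and let $\phi_{n,t}$ solve
$-\dv(|\nabla\phi|^{q-2}\nabla\phi)=P_t\nu^n-P_t\mu^n$. By convex duality, its
energy is
\begin{equation}\label{energy}
\cE_{n,t}:=\int_\T|\nabla\phi_{n,t}|^q\de\mm
=\min\Bigl\{\int_\T|j|^p\de\mm:\ \dv j=P_t\mu^n-P_t\nu^n\Bigr\}.
\end{equation}
The main theorem of \cite{AVT} states that
\begin{equation}\label{avt}
\E W_p^p(\mu^n,\nu^n)-\E\,\cE_{n,t_n}=o\bigl((\ln n/n)^{p/2}\bigr)
\quad\text{if } nt_n\gg\ln n\text{ and }\ln(nt_n)\ll\ln n .
\end{equation}
Building on it, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} proved that
$\E W_p^p(\mu^n,\nu^n)\sim\kappa_p(\ln n/(2\pi n))^{p/2}$ for every $p\ge1$. For
$p>1$ their constant is $\kappa_p=V(1,0)$, where $V$ is the self-similar solution
of the parabolic Monge--Amp\`ere equation
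\begin{equation}\label{MA}
\partial_\tau V=\tfrac12\sqrt{\det\nabla^2V},\qquad V(0,\xi)=|\xi|^p,\qquad
\xi\in\R^2 .
\end{equation}
Their theorem concerns expectations and gives no rate. See also \cite{HWWM} for
$p=1$ on the square, and \cite{GKT} for concentration in higher dimension.

Our purpose is to find the exact order of the error, for every $p>1$.

\begin{theorem}[Main result]\label{tmain}
For every $p>1$ there are constants $c,C>0$ such that, for $n\ge2$ and
$1/n\le t\le1/2$,
\begin{align}
\E\Bigl|W_p^p(\mu^n,\nu^n)-\kappa_p\Bigl(\frac{\ln n}{2\pi n}\Bigr)^{p/2}\Bigr|
&\le C\,\frac{(\ln n)^{p/2-1}}{n^{p/2}},\label{main1}\\
\E\Bigl|\cE_{n,t}-\kappa_p\Bigl(\frac{\ln(1/t)}{2\pi n}\Bigr)^{p/2}\Bigr|
&\le C\,\frac{(\ln(1/t))^{p/2-1}}{n^{p/2}}.\label{main2}
\end{align}
The order in \eqref{main1} is optimal: for all sufficiently large $n$,
\begin{equation}\label{main3}
\inf_{a\in\R}\E\bigl|W_p^p(\mu^n,\nu^n)-a\bigr|
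\ge c\,\frac{(\ln n)^{p/2-1}}{n^{p/2}}.
\end{equation}
\end{theorem}

In particular $\E W_2^2(\mu^n,\nu^n)=\ln n/(2\pi n)+O(1/n)$. Subtracting
\eqref{main2} from \eqref{main1} gives a sharp form of \eqref{avt}: if
$nt_n\ge1$ and $\ln(nt_n)\ll\ln n$, then
\[
W_p^p(\mu^n,\nu^n)-\cE_{n,t_n}
=\kappa_p\Bigl(\frac{\ln n}{2\pi n}\Bigr)^{p/2}\,
\frac{(\frac p2+o(1))\ln(nt_n)+R_n}{\ln n},\qquad \E|R_n|\le C .
\]
Thus the comparison holds in $L^1$, the hypothesis $nt_n\gg\ln n$ can be replaced
by $nt_n\ge1$, and the leading term of the error in \eqref{avt} is identified.
The same two estimates show that the hypothesis $\ln(nt_n)\ll\ln n$ is necessary.

Let us describe the argument informally, measuring lengths in units of
$n^{-1/2}$. Reveal the data from coarse to fine scales, and let $\xi$ be the
displacement accumulated at a given point. Each dyadic scale adds an increment of
order one, whose divergence is prescribed. Choosing the increment optimally for
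the quadratic form $\nabla^2V(\tau,\xi)$ leads to \eqref{MA}. This picture is due
to \cite{AGGT}, where it is justified through a limit in Wiener chaos. We turn it
into an explicit construction at finite $n$, in the spirit of the scale-by-scale
homogenization of \cite{CMOW}.

There are two main difficulties. First, the errors of about $\ln n$ steps must
add up to no more than the contribution of a single step. In
Section~\ref{sec:gauss} we obtain this for a Gaussian model, using a cancellation
by symmetry and a barrier that controls the time spent near $\xi=0$. Second, the
displacement has size $\sqrt{\ln n}$, so the transport problem cannot be
linearized in a fixed frame at the finest scales. In Section~\ref{sec:particles}
we therefore couple the points with the Gaussian model in a frame that moves with
the coarser scales. Section~\ref{sec:proof} concludes by convexity.

We do not prove that the rescaled error converges, that is, that the expected
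cost has a second-order constant. Our constants degenerate as $p\downarrow1$, so
the case $p=1$ is not covered.

\section{Preliminaries}

\subsection{Scaling and moment bounds}
We may assume that $n$ is large. We dilate by $L=\sqrt n$ and work on
$\TL=\R^2/L\Z^2$, writing $\fint=\frac1n\int_\TL$. This multiplies the cost and
the energy by $n^{p/2}$, and heat times by $n$. Functions on $\TL$ are identified
with periodic functions on $\R^2$, and absolutely continuous measures with their
densities. We set $\jp x=1+|x|$. Constants depend only on $p$ and on auxiliary
exponents.

Let $\|\cdot\|_m$ be the norm of $L^m(\mathbb P)$. For random variables $X$ and
$\Lambda>0$ we write
\[
X=O(\Lambda)\qquad\text{if}\qquad\|X/\Lambda\|_m\le C_m\quad\text{for every }m<\infty .
\]
The letter $N$ denotes a nonnegative $O(1)$ variable, which may change from line
to line. Products, averages and conditional expectations of $O(1)$ variables are
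$O(1)$. All our random fields are jointly stationary, and a bound on a field is
meant at each fixed point. We use the Burkholder--Davis--Gundy (BDG)
inequalities, the Gaussian Poincar\'e inequality, and Rosenthal's inequality
\cite{Ro}: for i.i.d.\ variables $Z_i$ and $m\ge2$,
\[
\Bigl\|\sum_{i=1}^n(Z_i-\E Z_i)\Bigr\|_m
\lesssim(n\E|Z_1|^2)^{1/2}+(n\E|Z_1|^m)^{1/m}.
\]

For $r>0$ and $\eps\in(0,1)$ we set
\[
[f]_{r,\eps}(z)=\sup_{w\ne z}|f(w)-f(z)|\,(r/|w-z|)^\eps .
\]

\begin{lemma}\label{holder}
Let $f_l$, $l\ge k$, be $C^1$ fields with $f_l=O(1)$ and $\nabla f_l=O(2^{-l})$,
whose sum is finite or convergent. Then $[\sum_lf_l]_{2^k,\eps}=O(1)$ for every
$\eps\in(0,1)$.
\end{lemma}

\begin{proof}
By Morrey's inequality, on a ball of radius $2^l$ the supremum of $|f_l|$ and its
rescaled $\eps$-H\"older seminorm are $O(1)$. Covering a ball of radius $2^{l+i}$
by $C4^i$ such balls, we see that the supremum there has $L^m$ norm
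$\lesssim4^{i/m}$. As $\sum_i2^{-i\eps}4^{i/m}<\infty$ for large $m$, we get
$[f_l]_{2^l,\eps}=O(1)$. Finally,
$[f_l]_{2^k,\eps}=2^{(k-l)\eps}[f_l]_{2^l,\eps}$.
\end{proof}

\subsection{The Monge--Amp\`ere flow}
For $\tau>0$ and $\xi\in\R^2$ let
\[
\rho=(\tau+|\xi|^2)^{1/2},\qquad\omega=\rho^{p-2}.
\]
A smooth function $F(\tau,\xi)$ \emph{has order} $\gamma$ if
$|\partial_\tau^i\nabla^jF|\lesssim\rho^{\gamma-2i-j}$ for all $i,j\ge0$. For
$\tau,\tau'\ge1$ we have
\begin{equation}\label{peetre}
\rho(\tau',\xi')\le\rho(\tau,\xi)\,\jp{|\tau-\tau'|+|\xi-\xi'|}.
\end{equation}
Hence Taylor remainders can be estimated with $\rho$ frozen at the base point, at
the price of a power of the last factor.

The self-similar solution of \eqref{MA} is constructed in \cite{AGGT}. We need
bounds on its derivatives, so we give a proof.

\begin{proposition}\label{profile}
Equation \eqref{MA} has a solution $V$ of order $p$ such that
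$V(\tau,0)=\kappa_p\tau^{p/2}$ with $\kappa_p>0$, the eigenvalues of $\nabla^2V$
are comparable to $\omega$, and $0\le V-|\xi|^p\lesssim\tau\omega$.
\end{proposition}

\begin{proof}
Consider the equation
\[
2y\,\ell'(y)=\ell(1-\ell^2)+y\,(p-1-\ell^2),\qquad\ell(0)=1 .
\]
By the Briot--Bouquet theorem \cite{Hi}, an equation $yf'=F(y,f)$, with $F$
analytic, $F(0,0)=0$ and $\partial_fF(0,0)$ not a positive integer, has an
analytic solution vanishing at $0$. Here $f=\ell-1$ and $\partial_fF(0,0)=-1$, so
a local solution exists, and $\ell'(0)=(p-2)/4$. The interval with endpoints $1$
and $\ell_\infty=\sqrt{p-1}$ is invariant, so $\ell$ is global and stays in it.

The difference $e=\ell-\ell_\infty$ solves
$e'=-\frac12(\ell+\ell_\infty)e+\ell(1-\ell^2)/(2y)$, whence $e=O(1/y)$ as
$y\to\infty$. Differentiating $j\ge1$ times and arguing by induction,
\[
(e^{(j)})'=-(\ell+O(1/y))\,e^{(j)}+O(y^{-j-1}),
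\qquad\text{so}\qquad e^{(j)}=O(y^{-j-1}).
\]
Put
\[
f(y)=p\,y^{p/2-1}\exp\Bigl(-\int_y^\infty\frac{\ell(t)^2-p+1}{2t}\de t\Bigr),
\qquad F(y)=\frac{(y+\ell)f}p .
\]
Then $2yf'=(\ell^2-1)f$. Thus $f$ is smooth and positive on $[0,\infty)$, with
$f\asymp\jp y^{p/2-1}$ and $|f^{(j)}|\lesssim\jp y^{p/2-1-j}$. The equation for
$\ell$ gives $2F'=f$.

Let $V=\tau^{p/2}F(|\xi|^2/\tau)$. At $\tau=1$ its Hessian has eigenvalues $f$
and $\ell^2f$, and $\partial_\tau V=\frac12(pF-yf)=\frac12\ell f$. Also
$F\sim y^{p/2}$ at infinity. By scaling, \eqref{MA} holds, as do the bounds on
the space derivatives. The time derivatives are then bounded through the
equation. Integrating $0<\partial_\tau V\lesssim\omega$ in time gives the last
claim.
\end{proof}

Taylor's formula and the lower bound on the Hessian give
\begin{equation}\label{convex}
V(\tau,\xi+\delta)-V(\tau,\xi)-\nabla V(\tau,\xi)\cdot\delta
\gtrsim(\rho+|\delta|)^{p-2}|\delta|^2 .
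\end{equation}
We set
\[
M=\nabla^2V,\qquad\Sigma=\tfrac12\sqrt{\det M}\,M^{-1},\qquad
\cL=-\partial_\tau+\tfrac12\Sigma:\nabla^2 .
\]
The matrix $\Sigma$ has order $0$ and determinant $1/4$, so it ranges in a
compact set of positive definite matrices. From \eqref{MA} and its derivatives,
$\cL V=0$, $\cL\nabla V=0$ and $\cL\partial_\tau V=0$.

\begin{lemma}[Barrier]\label{barrier}
There are $\beta_1>(2-p)_+$ and a function $\Psi\asymp\rho^{-\beta_1}$ of order
$-\beta_1$ such that $\cL\Psi\le-c\rho^{-2}\Psi$.
\end{lemma}

\begin{proof}
Let $\Psi_0=\partial_\tau V\asymp\omega$ if $p<2$, and $\Psi_0=1$ otherwise. As
$\cL\Psi_0=0$, we have $\cL(\Psi_0F)=\Psi_0\tilde\cL F$, where
$\tilde\cL=\cL+b\cdot\nabla$ and $|b|=|\Sigma\nabla\ln\Psi_0|\lesssim1/\rho$.

Let $y=|\xi|^2/\tau$ and $H=1-e^{-\lambda/(1+y)}=1-e^{-\lambda\tau/\rho^2}$,
which has order $0$. A computation gives
\[
\tau\tilde\cL H=-\frac{\lambda e^{-\lambda/(1+y)}}{(1+y)^2}
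\Bigl[y+\tr\Sigma+2b\cdot\xi
+\frac{2\Sigma[\xi,\xi]}\tau\Bigl(\frac\lambda{(1+y)^2}-\frac2{1+y}\Bigr)\Bigr].
\]
The bracket is at least $y+c-C\sqrt{y/(1+y)}+c\lambda y/(1+y)^2$. This is
$\gtrsim1+y$ for small $y$ and for large $y$, and also in between once $\lambda$
is fixed large enough. Hence $\tilde\cL H\le-c\rho^{-2}$, and
\[
\tilde\cL\bigl(\rho^{-\eps}(1+\sqrt\eps H)\bigr)
\le(C\eps-c\sqrt\eps)\rho^{-\eps-2}.
\]
Take $\Psi=\Psi_0\,\rho^{-\eps}(1+\sqrt\eps H)$ with $\eps$ small.
\end{proof}

\subsection{Heat kernel and anisotropic kernels}
Let $p_s$ be the heat kernel of $\Delta$ on $\TL$. For a positive definite
symmetric matrix $\Sigma$ with determinant $1/4$, define the matrix kernel
\[
G_s(\Sigma,z)=\frac1n\sum_{\zeta\in(2\pi/L)\Z^2\setminus\{0\}}
\frac{(\Sigma\zeta)\,\zeta^{T}}{\zeta\cdot\Sigma\zeta}\,e^{-s|\zeta|^2+i\zeta\cdot z}.
\]
It is real and even in $z$. For every vector $v$ we have
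$\dv(G_sv)=\nabla p_s\cdot v$, and $\Sigma^{-1}G_sv$ is the gradient of a
periodic function.

\begin{lemma}
For $1\le s\le n$, locally uniformly in $\Sigma$,
\begin{gather}
|\partial_\Sigma^i\nabla^jG_s(\Sigma,z)|\lesssim(\sqrt s+\dd(z,0))^{-2-j},
\label{kernel}\\
\int_\TL G_sG_s^T\de z=\frac1{8\pi s}\bigl(\Sigma+O(\sqrt s/L)\bigr).\label{kernel2}
\end{gather}
\end{lemma}

\begin{proof}
Split the symbol smoothly into pieces with $|\zeta|\asymp1/r$, where
$r\lesssim L$ is dyadic. By Poisson summation, each piece contributes at most
$Cr^{-2-j}e^{-cs/r^2}\jp{\dd(z,0)/r}^{-j-3}$. Summing over $r$ gives
\eqref{kernel}.

By Parseval's identity, the integral in \eqref{kernel2} is a Riemann sum for
\[
\int_{\R^2}\frac{(\Sigma\zeta)(\Sigma\zeta)^T|\zeta|^2}{(\zeta\cdot\Sigma\zeta)^2}
\,e^{-2s|\zeta|^2}\frac{\de\zeta}{(2\pi)^2}.
\]
The gradient of the integrand has $L^1$ norm $\lesssim s^{-1/2}$, so the error is
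$\lesssim1/(L\sqrt s)$. For any positive definite $A$, the average of
$(e\cdot Ae)^{-1}$ over unit vectors $e$ is $(\det A)^{-1/2}$. Differentiating at
$A=\Sigma$, the average of $ee^T/(e\cdot\Sigma e)^2$ is $\Sigma^{-1}$. So the
integral equals $\Sigma/(8\pi s)$.
\end{proof}

\subsection{Brownian particles}\label{sec:BM}
Fix an integer $K$ with $\sqrt n\le4^K\le n$. The time $s$ runs
\emph{backwards}, from $4^K$ to $0$, and stochastic integrals are It\^o integrals
in that direction. We consider two kinds of initial positions in $\TL$:
\begin{itemize}
\item[(I)] $4^K>n/4$, and the $2n$ points $X_i(4^K)$, $Y_i(4^K)$ are independent
and uniform;
\item[(II)] the $X_i(4^K)$ are independent and uniform, and $Y_i(4^K)=X_i(4^K)$.
\end{itemize}
Case (II) is only needed for \eqref{main3}. All constants are independent of $K$.

Let $\WW,\WW'$ be independent $\R^2$-valued white noises on
$\TL\times(0,\infty)\times(0,4^K)$, independent of the initial positions. Their
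variables are $(w,\lambda,s)$, and each component has intensity
$2\de w\de\lambda\de s$. Let $\cF_s$ be generated by the initial positions and by
the noises at times larger than $s$. Put $\cG_k=\cF_{4^k}$ and
$\E_k=\E[\,\cdot\,|\cG_k]$.

In Section~\ref{sec:particles} the noises will move the $2n$ particles as
independent $(\cF_s)$-Brownian motions with generator $\Delta$. We collect here
what follows from this alone. At each time the $X_i(s)$ are independent and
uniform, and so are the $Y_i(s)$. Set
\[
\sigma_s=\sum_i\delta_{X_i(s)},\qquad\mu_k=P_{4^k}\sigma_{4^k},\qquad
\cW=\min_{\pi\in S_n}\frac1n\sum_i\dd(X_i(0),Y_{\pi(i)}(0))^p .
\]
Objects attached to the $Y_i$ carry a prime. In case (I), $\cW$ has the law of
$n^{p/2}W_p^p(\mu^n,\nu^n)$.

Rosenthal's inequality gives $\mu_k=O(1)$ for $k\ge0$. The process
$P_s\sigma_s=\E[\sigma_0|\cF_s]$ is a martingale, of the kind used in stochastic
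localization \cite{El}, and by It\^o's formula
\begin{equation}\label{ito}
\mathrm d(P_s\sigma_s)(x)=-\sum_i\nabla p_s(x-X_i(s))\cdot\mathrm dX_i(s).
\end{equation}
For a smooth $\cG_k$-measurable field $f$, the Gaussian Poincar\'e inequality
gives
\begin{equation}\label{poinc}
\E_k\Bigl|\fint f\de(\sigma_0-\mu_k)\Bigr|^2
\le\frac{2\cdot4^k}n\fint|\nabla f|^2\mu_k .
\end{equation}

\section{Propagation of the Monge--Amp\`ere flow across scales}\label{sec:gauss}

Fix a finest level $k_0\in\{0,\dots,K\}$ and put
\[
h=\frac{\ln4}{2\pi},\qquad\tau_k=1+h(k-k_0),\qquad T=\tau_K,\qquad
\bar\omega=T^{p/2-1},\qquad\eta_k=2^{k-K}.
\]
The quantity $\bar\omega$ is the size of the error that we can afford. We
construct $\cG_k$-measurable potentials $u_k$ and displacement fields $D_k$, for
$k=K,\dots,k_0$. We start from $u_K=0$ and a smooth $\cG_K$-measurable field
$D_K=O(1)$, specified in Section~\ref{sec:particles}.

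Given $u_k$, define the field $\xi_k$ by
\[
\nabla V(\tau_k,\xi_k)=\nabla u_k ,
\]
and let $\rho_k,\omega_k,M_k,\Sigma_k$ be the values of $\rho,\omega,M,\Sigma$ at
$(\tau_k,\xi_k)$. Let $Z_k=[\xi_k]_{2^k,1/(8p)}$, and let $\chi_k$ be the
indicator of $\{Z_k^2\le\rho_k\}$. With $Q_k=\TL\times(0,1)\times(4^k,4^{k+1})$,
set
\begin{align*}
\alpha_k(z)&=\int_{Q_k}G_s(\Sigma_{k+1}(w),z-w)\de\WW,\\
g_k(z)&=\int_{Q_k}(\chi_{k+1}M_{k+1})(w)\,G_s(\Sigma_{k+1}(w),z-w)\de(\WW-\WW').
\end{align*}
Define $\alpha_k'$ as $\alpha_k$, with $\WW'$ in place of $\WW$, and let
$d_k=\alpha_k-\alpha'_k$. Since $M$ is a multiple of $\Sigma^{-1}$, we have
$g_k=\nabla\psi_k$ with $\fint\psi_k=0$. We put
\[
u_k=u_{k+1}+\psi_k,\qquad D_k=D_{k+1}+d_k,\qquad
\cJ_k=\fint\bigl(V(\tau_k,\xi_k)+\nabla u_k\cdot(D_k-\xi_k)\bigr).
\]
Given $\cG_{k+1}$, the fields $\alpha_k,\alpha_k',g_k$ are smooth, centered and
jointly Gaussian.

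\begin{proposition}\label{gauss}
The following hold for all levels $k,l$ and all $\eps\in(0,1)$.
\begin{itemize}
\item[(a)] $\omega_k=O(\jp{k-l}^p\omega_l)$ and
$|g_k|+[g_k]_{2^k,\eps}=O(\omega_{k+1})$. Moreover $\alpha_k=O(1)$ and
$\nabla\alpha_k=O(2^{-k})$, and the same holds for $\alpha_k'$.
\item[(b)] $D_k-\xi_k=O(1)$, and $\|\omega_k\|_{m_0}\lesssim\bar\omega$ for some
$m_0=m_0(p)>1$.
\item[(c)] $\E|\cJ_{k_0}-V(T,0)|\lesssim\bar\omega$ and
$\sum_k\E\bigl|\fint\nabla u_{k+1}\cdot d_k\bigr|\lesssim\bar\omega$.
\end{itemize}
\end{proposition}

By H\"older's inequality, (b) gives $\E[N\omega_k]\lesssim\bar\omega$. Since
$\omega_K=\bar\omega$, (a) gives
\begin{equation}\label{crude}
\omega_k+|\nabla u_k|+\sup_{B(z,1)}|g_k|=O(\jp{K-k}^{p+1}\bar\omega).
\end{equation}

\begin{proof}
\emph{Step 1: proof of} (a). Suppose that $\chi_k(w)=1$, and let
$b=\jp{2^{-k}\dd(z,w)}^{1/(8p)}$. Then
$|\rho_k(z)-\rho_k(w)|\le b\sqrt{\rho_k(w)}$. Hence $\rho_k(z)\le2b\rho_k(w)$,
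and either $\rho_k(w)\le2\rho_k(z)$ or $\rho_k(w)\le4b^2$. Since $\rho_k\ge1$ and
$|p-2|\le p$, we obtain the deterministic bound
\[
\chi_k(w)\,\omega_k(w)\lesssim\jp{2^{-k}\dd(z,w)}^{1/4}\,\omega_k(z).
\]
Computing conditional variances with \eqref{kernel}, we get
$\nabla^j\alpha_k=O(2^{-jk})$ and $\nabla^jg_k=O(2^{-jk}\omega_{k+1})$ for
$j=0,1$.

Let $\delta_k=\xi_k-\xi_{k+1}$. The vector
$\nabla V(\tau_k,\xi_k)-\nabla V(\tau_k,\xi_{k+1})$ equals
$g_k+O(\omega_{k+1})=O(\omega_{k+1})$. By \eqref{convex} and convexity, its
modulus is $\gtrsim\omega_{k+1}|\delta_k|\jp{\delta_k}^{-(2-p)_+}$. As $p>1$,
this forces $\delta_k=O(1)$. Then \eqref{peetre} gives the bound on $\omega_k$,
and consequently
\[
\nabla\xi_k=M_k^{-1}\sum_{l\ge k}\nabla g_l=O(2^{-k}).
\]
Lemma~\ref{holder}, applied to the $\delta_l$, yields
\begin{equation}\label{osc}
[\xi_k]_{2^k,\eps}=O(1)\quad\text{for every }\eps\in(0,1);
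\qquad\text{in particular }Z_k=O(1).
\end{equation}
The lemma also applies to $f=g_k/\omega_{k+1}$. With
$e=|\xi_{k+1}(w)-\xi_{k+1}(z)|$, \eqref{peetre} gives
\[
|g_k(w)-g_k(z)|\lesssim
\omega_{k+1}(z)\jp e^{p+1}\bigl(|f(w)-f(z)|+e|f(z)|\bigr).
\]
Use the seminorms of $f$ and $\xi_{k+1}$ with exponent $\eps$ if $|w-z|\le2^k$,
and with exponent $\eps/(p+3)$ otherwise. This bounds $[g_k]_{2^k,\eps}$.

\smallskip
\emph{Step 2: expansion of one step.} From here to the end of the proof,
$\tau,\xi,\rho,\omega,M,\Sigma,\chi,Z$ without index refer to level $k+1$, while
$\delta,d,g$ stand for $\delta_k,d_k,g_k$. Since $1-\chi\le Z^2/\rho$,
\[
\frac{|(\chi M)(w)-M(z)|}{\omega(z)}+|\Sigma(w)-\Sigma(z)|
\lesssim\frac{\jp{\xi(w)-\xi(z)}^C\jp{Z(w)}^2}{\rho(z)} .
\]
By \eqref{osc} with $\eps$ small, the numerator is
$O(\jp{2^{-k}\dd(z,w)}^{1/4})$. So \eqref{kernel} and \eqref{kernel2} give
\begin{equation}\label{cov}
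g-Md=O(\omega/\rho),\qquad\E_{k+1}[d\,d^T]=h\Sigma+O(\rho^{-1}+\eta_k).
\end{equation}
Here we used that $\WW-\WW'$ has intensity $4$, and that
$\int_{4^k}^{4^{k+1}}4\de s/(8\pi s)=h$.

Expanding $g=\nabla V(\tau-h,\xi+\delta)-\nabla V(\tau,\xi)$, we find
\[
g=M\delta+\tfrac12\nabla^3V[\delta,\delta]-h\,\partial_\tau\nabla V
+O(\omega\rho^{-2}).
\]
Thus $\delta-d=O(1/\rho)$, and $\delta$ may be replaced by $d$ in the quadratic
term. Take conditional expectations and use \eqref{cov} and $\cL\nabla V=0$.
Altogether,
\begin{equation}\label{drift}
\delta-d=O(\rho^{-1}),\qquad\E_{k+1}\delta=O(\rho^{-2}+\eta_k\rho^{-1}).
\end{equation}

\smallskip
\emph{Step 3: negative moments.} By Taylor's formula, \eqref{cov}, \eqref{drift}
and Lemma~\ref{barrier},
\[
\E_{k+1}\Psi(\tau_k,\xi_k)
\le\Psi(\tau,\xi)\bigl(1-c\rho^{-2}+N\rho^{-3}+N\eta_k\rho^{-2}\bigr).
\]
Fix a small $\eps>0$. If $\tau\ge T^\eps$, then
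$(N\rho^{-3}-c\rho^{-2})_+\le N\mathbf 1_{\{N>cT^{\eps/2}\}}$, whose expectation
is $\lesssim T^{-m}$ for every $m$. Also $\Psi\lesssim\tau^{-\beta_1/2}$, and
$\sum_k\eta_k\tau_{k+1}^{-\beta_1/2}\lesssim T^{-\beta_1/2}$. Summing over the at
most $CT$ levels, we get
\[
\E\rho_k^{-\beta_1}\lesssim T^{-\beta_1/2}\qquad\text{whenever }\tau_k\ge T^\eps .
\]
Let $l$ be the lowest level with $\tau_l\ge T^\eps$, and fix
$\beta\in((2-p)_+,\beta_1)$. For $k<l$ we have $\rho_k-\rho_l=O(T^\eps)$, and
\[
\rho_k^{-\beta}\le2^\beta\rho_l^{-\beta}+\mathbf 1_{\{\rho_l\le T^{2\eps}\}}
+\mathbf 1_{\{|\rho_k-\rho_l|\ge T^{2\eps}/2\}} .
\]
The three terms have expectations $\lesssim T^{-\beta/2}$,
$T^{(2\eps-1/2)\beta_1}$ and $T^{-m}$. Choosing $\eps$ small, we conclude that
\begin{equation}\label{neg}
\E\rho_k^{-\beta}\lesssim T^{-\beta/2}\qquad\text{for all }k .
\end{equation}
As $\tau_k/\rho_k^2\le1$, for $m\ge\max(1,\beta/2)$ this implies
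$\|\rho_k^{-2}\|_m\lesssim\tau_k^{-1}(\tau_k/T)^{\beta/(2m)}$. Hence
\begin{equation}\label{sum}
\sum_k\|\rho_k^{-2}\|_m\lesssim1\qquad\text{for every }m<\infty .
\end{equation}

\smallskip
\emph{Step 4: proof of} (b). We have
$\xi_k-D_k=-D_K+\sum_{l\ge k}(\delta_l-d_l)$. By \eqref{drift}, each term of the
sum is a martingale difference of size $O(\rho_{l+1}^{-1})$, plus a term
$O(\rho_{l+1}^{-2}+\eta_l)$. Burkholder's inequality and \eqref{sum} give
$D_k-\xi_k=O(1)$. Since $D_k$ is a martingale with $O(1)$ increments, we deduce
$\xi_k=O(\sqrt T)$. This bounds $\omega_k$ when $p\ge2$. When $p<2$, use
\eqref{neg} and take $m_0=\beta/(2-p)$.

\smallskip
\emph{Step 5: proof of} (c). Since $d$ and $g$ are conditionally centered,
\[
\E_{k+1}\cJ_k-\cJ_{k+1}
=\fint\E_{k+1}\bigl[V(\tau-h,\xi+\delta)-V-\nabla V\cdot\delta
-g\cdot(\delta-d)\bigr].
\]
Up to $O(\omega\rho^{-2})$, the expression in brackets is
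\[
-h\,\partial_\tau V+\Bigl(\tfrac12M[\delta,\delta]-g\cdot(\delta-d)\Bigr)
+\Bigl(\tfrac16\nabla^3V[d,d,d]-h\,\partial_\tau\nabla V\cdot d\Bigr).
\]
The last parenthesis is odd in $d$, so its conditional mean is zero. The first
one equals
\[
\tfrac12M[d,d]+(Md-g)\cdot(\delta-d)+\tfrac12M[\delta-d,\delta-d]
=\tfrac12M[d,d]+O(\omega\rho^{-2}).
\]
The covariance formula in \eqref{cov} is not accurate enough for the term
$M[d,d]$, and we use a symmetry instead. For $a,b\in\R^2$ let
\[
f_s(x;a,b)=\tr\bigl(G_s(\Sigma(\tau,b),x)^T\,M(\tau,a)\,G_s(\Sigma(\tau,b),x)\bigr),
\]
which is even in $x$. Then
\[
\fint\tfrac12\E_{k+1}M[d,d]
=2\int_{4^k}^{4^{k+1}}\fint\int_\TL f_s(z-w;\xi(z),\xi(w))\de w\de z\de s .
\]
Exchange the roles of $z$ and $w$. We see that replacing $\xi(w)$ by $\xi(z)$ in
this integral changes it by one half of the integral of the mixed difference
\[
f_s(x;a,b)+f_s(x;b,a)-f_s(x;a,a)-f_s(x;b,b),\qquad
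x=z-w,\quad a=\xi(z),\quad b=\xi(w).
\]
Bounding $\partial_a\partial_bf_s$, this difference is
$\lesssim(\sqrt s+\dd(z,w))^{-4}(\omega\rho^{-2})(z)\jp{a-b}^C$. By \eqref{osc},
the replacement costs $\fint O(\omega\rho^{-2})$. After it, \eqref{kernel2} gives
the value $\fint(\frac h2M:\Sigma+O(\eta_k\omega))$, and
$\frac12M:\Sigma=\partial_\tau V$. Therefore, by (b) and \eqref{sum},
\[
\sum_k\E|\E_{k+1}\cJ_k-\cJ_{k+1}|
\lesssim\sum_k\E\bigl[N\omega_{k+1}(\rho_{k+1}^{-2}+\eta_k)\bigr]
\lesssim\bar\omega .
\]

It remains to bound the martingale part. Let $V^*$ be the Legendre transform of
$V$ in $\xi$, so that
$\cJ_k=\fint(\nabla u_k\cdot D_k-V^*(\tau_k,\nabla u_k))$. Its derivative with
respect to $\WW-\WW'$ at a point $(w,\lambda,s)\in Q_k$ is
\[
\fint\bigl(\nabla u_k(z)^T+(D_k-\xi_k)(z)^T(\chi M)(w)\bigr)\,
G_s(\Sigma(w),z-w)\de z .
\]
By \eqref{kernel}, \eqref{crude} and (b), this is
$O(n^{-1}\jp{\ln(L/2^k)}\jp{K-k}^{p+1}\bar\omega)$. The set $Q_k$ has measure
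$3\cdot4^kn$, and $2^k/L\le\eta_k$. So the Gaussian Poincar\'e inequality gives
$\|\cJ_k-\E_{k+1}\cJ_k\|_2\lesssim\eta_k^{1/2}\bar\omega$. The same computation
applies to $\fint\nabla u_{k+1}\cdot d_k$. We sum over $k$ and recall that
$\cJ_K=V(T,0)$.
\end{proof}

\section{Coupling the particles with the Gaussian model}\label{sec:particles}

We now move the particles and construct fluxes $a_k$ with $\dv a_k=\mu_k-1$. We
describe the first family; the second is treated in the same way, using $\WW'$.
Fix $\theta\in\{0,1\}$ and write
\[
\Phi_k=\mathrm{id}+\theta a_k .
\]
The choice $\theta=1$ will serve for the matching cost, and $\theta=0$ for the
energy.

For $k\ge K$ put $a_k=\nabla\Delta^{-1}(P_{4^k}\sigma_{4^K}-1)$, and let
$D_K=a_K-a_K'$. Rosenthal's inequality gives $a_K=O(\jp{\ln(n/4^K)}^{1/2})$. So
$a_K=O(K)$ in both cases, $D_K=O(1)$ in case (I), and $D_K=0$ in case (II).

Let $k_0\le k<K$. Let $\varrho_k$ be a fixed smooth bump function of integral
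one, rescaled to be supported in $B(0,2^{k/2})$. For each integer
$j\in[4^k,4^{k+1})$, in decreasing order, put
\begin{gather*}
\pi_i^j(w)=\varrho_k\bigl(w-\Phi_{k+1}(X_i(j+1))\bigr),\qquad
\Pi^j=\sum_i\pi_i^j,\\
C_i^j=\Bigl\{(w,\lambda):\ \sum_{l<i}\pi^j_l(w)<\lambda\le\sum_{l\le i}\pi^j_l(w)\Bigr\},\\
X_i(s)=X_i(j+1)-\WW\bigl(C_i^j\times(s,j+1)\bigr),\qquad j\le s\le j+1 .
\end{gather*}
For $j<4^{k_0}$ use instead the sets $C_i^j=\TL\times((i-1)/n,i/n]$. For each $j$
the sets $C_i^j$ are $\cF_{j+1}$-measurable, disjoint and of measure one. Hence
the particles are independent Brownian motions, as required in
Section~\ref{sec:BM}. With $\mathcal C_i=\bigcup_jC_i^j\times(j,j+1)$, the union
being over $4^k\le j<4^{k+1}$, set
\[
a_k(x)=a_{k+1}(x)+\sum_i\int_{\mathcal C_i}G_s(\Sigma_{k+1}(w),x-X_i(s))\de\WW .
\]
By \eqref{ito}, $\dv a_k=\mu_k-1$ for $k_0\le k\le K$.

Rosenthal's inequality gives $\sum_i\jp{2^{-k}\dd(x,X_i(s))}^{-4}=O(4^k)$. So
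\eqref{kernel} and BDG yield
\begin{equation}\label{aincr}
\nabla^j(a_k-a_{k+1})=O(2^{-jk}),\qquad j=0,1,2 .
\end{equation}
For $k\ge K$ the same bound follows directly from Rosenthal's inequality. By
summation and Lemma~\ref{holder},
\begin{equation}\label{abound}
[a_k]_{2^k,\eps}=O(1),\qquad\sup_{B(x,1)}|\nabla a_k|=O(2^{-k}).
\end{equation}

For a stationary random measure $\Gamma$ and a number $\Lambda$, we write
$\Gamma=O(\Lambda)$ if $|\Gamma|(B(x,1))=O(\Lambda)$.

\begin{lemma}\label{push}
Let $k_0\le k\le K$ and $\Phi=\Phi_k$.
\begin{itemize}
\item[(i)] If $\Gamma=O(\Lambda)$, then $\Phi_\#\Gamma=O(\Lambda)$. If a field
$f$ satisfies $\sup_{B(z,1)}|f|=O(\Lambda)$, then $f\circ\Phi=O(\Lambda)$.
\item[(ii)] If $\theta=1$ and $0\le s\le4^k$, there are vector measures
$\Gamma_1=O(2^{-k})$ and $\Gamma_2=O(k+1)$ such that
\[
\Phi_\#\mu_k-1=\dv\Gamma_1,\qquad\Phi_\#\sigma_s-1=\dv\Gamma_2 .
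\]
\end{itemize}
\end{lemma}

\begin{proof}
The map $\Phi$ is smooth and has degree one. It need not be injective, but it is
onto and $\Phi_\#(\det\nabla\Phi)=1$, with the signed Jacobian.

(i) Let $F(z)=|\Gamma|(\Phi^{-1}B(z,1))$. The preimage of $B(\Phi(x),1)$ is
contained in $B(x,R)$, where $R=2+[a_k]_{2^k,1/2}(x)^2=O(1)$. Splitting according
to the integer part of $R$ and using H\"older's inequality, we get
$F\circ\Phi=O(\Lambda)$. Since $\Phi$ is onto, the area formula gives
$\fint F^m\le\fint(F\circ\Phi)^m|\det\nabla\Phi|$. Thus $F=O(\Lambda)$ by
stationarity. For the second claim take $\Gamma$ to be the Lebesgue measure, and
note that $\fint|f\circ\Phi|^m\lesssim\fint F(z)\sup_{B(z,1)}|f|^m\de z$.

(ii) In dimension two, $\det\nabla\Phi=\mu_k+\det\nabla a_k$. Since cofactor
matrices of gradients are divergence free, $\det\nabla a_k=\dv\gamma$ with
\[
\gamma=\frac12\sum_{l\ge k}\cof(\nabla a_l+\nabla a_{l+1})^T(a_l-a_{l+1})
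=O(2^{-k}).
\]
For any vector field $H$ we have $\Phi_\#\dv H=\dv\Phi_\#(\nabla\Phi\,H)$. So we
can take $\Gamma_1=-\Phi_\#(\nabla\Phi\,\gamma)$, by (i) and \eqref{abound}.

Next, $\sigma_s-\mu_k=\dv(H_1+H_2)$, where
\[
H_1=-\int_0^1\nabla P_t\sigma_s\de t,\qquad
H_2=\nabla\Delta^{-1}(P_1\sigma_s-P_{4^k}\sigma_{4^k}).
\]
The kernel $\int_0^1|\nabla p_t|\de t$ is integrable and decays rapidly, so
$H_1=O(1)$ as a measure. At each point, $H_2$ is a sum of $n$ bounded, centered,
i.i.d.\ vectors. By Parseval's identity its variance is
\[
\lesssim\frac1n\sum_{\zeta\ne0}|\zeta|^{-2}\min(1,4^k|\zeta|^2)\,e^{-2|\zeta|^2}
\lesssim k+1 .
\]
So $H_2=O(k+1)$, and we take $\Gamma_2=\Gamma_1+\Phi_\#(\nabla\Phi\,(H_1+H_2))$.
\end{proof}

The next lemma says that, in the frame $\Phi_{k+1}$, the increment of the true
flux agrees with the Gaussian one up to a summable error.

\begin{lemma}\label{compare}
For $k_0\le k<K$ we have $a_k-a_{k+1}-\alpha_k\circ\Phi_{k+1}=O(2^{-k/5})$.
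\end{lemma}

\begin{proof}
Let $r=2^k$ and $\Phi=\Phi_{k+1}$, and omit the argument $\Sigma_{k+1}(w)$ of
$G_s$. The point $\Phi(x)$ is $\cG_{k+1}$-measurable, so the difference at $x$ is
$I_1+I_2$, where
\begin{align*}
I_1&=\sum_i\int_{\mathcal C_i}\bigl[G_s(x-X_i(s))-G_s(\Phi(x)-w)\bigr]\de\WW,\\
I_2&=\int_{\{r^2<s<4r^2\}}
\bigl(\mathbf 1_{\{\lambda\le\Pi^j(w)\}}-\mathbf 1_{\{\lambda\le1\}}\bigr)\,
G_s(\Phi(x)-w)\de\WW,\qquad j=\lfloor s\rfloor .
\end{align*}

Let $e_i=X_i(s)-X_i(j+1)$ and $R_i=\jp{\dd(x,X_i(s))/r}$. On $C_i^j$, the point
$w$ lies within $\sqrt r$ of $\Phi(X_i(j+1))$. Hence the two arguments of $G_s$
in $I_1$ are at distance at most $\sqrt r\,N\jp{e_i}R_i^{1/4}$, where
$N=C(1+[a_{k+1}]_{2r,1/4}(x))$. By \eqref{kernel} with one derivative, and
$\jp a\le\jp{a+b}\jp b$, the bracket in $I_1$ is
\[
\lesssim r^{-5/2}(N\jp{e_i})^4R_i^{-2}.
\]
Rosenthal's inequality gives $\sum_i\jp{e_i}^8R_i^{-4}=O(r^2)$. So the quadratic
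variation of $I_1$ is $O(1/r)$.

We have $\Pi^j-1=\varrho_k*(\Phi_\#\sigma_{j+1}-1)=O((k+1)r^{-1/2})$. This
follows from Lemma~\ref{push}(ii) if $\theta=1$, and from Rosenthal's inequality
if $\theta=0$. The field
\[
f_j(z)=r^{-2}\int_\TL\jp{\dd(z,w)/r}^{-4}|\Pi^j(w)-1|\de w
\]
satisfies the same bound, and its values on a unit ball are comparable. The
quadratic variation of $I_2$ is $\lesssim r^{-2}\sum_jf_j(\Phi(x))$, which is
$O((k+1)r^{-1/2})$ by Lemma~\ref{push}(i). We conclude by BDG.
\end{proof}

Set $\bar a_k=a_K+\sum_{l=k}^{K-1}\alpha_l$. Then $D_k=\bar a_k-\bar a_k'$, and
$[\bar a_k]_{2^k,\eps}=O(1)$ by Lemma~\ref{holder}. We finally attach to each
particle a uniformly distributed reference point.

\begin{lemma}\label{reference}
Let $\theta=1$ and $k_0=0$. On an extension of the probability space there are
points $x,z\in\R^2$ whose conditional laws given $\cF_0$, modulo $L\Z^2$, are
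$\sigma_0/n$ and the uniform law, and such that for $0\le k\le K$
\[
z-\Phi_k(x)=O(k+1),\qquad a_k(x)=\bar a_k(z)+O(2^{-k/5}).
\]
\end{lemma}

\begin{proof}
We use the Dacorogna--Moser flow \cite{DM}, as in the comparisons of
\cite{Pe,Le}. Let $x$ have law $\sigma_0/n$, and add to $\Phi_0(x)$ an
independent Gaussian vector of covariance $2\,\mathrm{Id}$. The resulting point
$\tilde x$ has the smooth positive density $f_0=P_1(\Phi_0)_\#\sigma_0$ with
respect to the uniform law. By Lemma~\ref{push}(ii), $f_0-1=\dv H$ with
$H=P_1\Gamma_2=O(1)$.

Let $f_t=(1-t)f_0+t$. The flow of $H/f_t$ carries $f_0$ to $f_t$, and we let $z$
be the image of $\tilde x$ at time $1$. Since $f_t\ge t$, Minkowski's inequality
gives
\[
\|z-\tilde x\|_m\le\int_0^1\Bigl(\E\fint|H|^mf_t^{1-m}\Bigr)^{1/m}\de t
\le m\|H\|_m .
\]
So $z-\Phi_0(x)=O(1)$.

An $O(1)$ field is $O(1)$ at $z$, since $z$ is uniform. If it is
$\cG_0$-measurable, it is also $O(1)$ at $x$, since
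$\E|f(x)|^m=\E\fint|f|^m\mu_0$ and $\mu_0=O(1)$. Hence \eqref{aincr} gives
$z-\Phi_k(x)=O(k+1)$, and also $z-x=O(K)$. Using the seminorms at $z$ with
exponent $1/2$, we deduce
\[
\alpha_l(\Phi_{l+1}(x))-\alpha_l(z)=O(2^{-l/5}),\qquad
a_K(x)-a_K(z)=O(2^{-K/5}).
\]
Combine this with Lemma~\ref{compare} and sum over $l\ge k$.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{sec:proof}

In this section $u,D,\xi,\rho,\omega,\cJ$ without index refer to level $k_0$. Let
$U=V(1,\cdot)$, so that $\nabla U(\xi)=\nabla u$, and define
\[
\cB(v,\xi)=U(v)-U(\xi)-\nabla U(\xi)\cdot(v-\xi).
\]
By \eqref{peetre}, $0\le\cB\lesssim\omega\jp{v-\xi}^{p+2}$. Fix $\eps>0$ with
$1+\eps<\min(p,2)$. For every $v\in\R^2$ and every number $N\ge0$,
\begin{equation}\label{absorb}
U(v)-|v|^p+N\omega\jp{v-\xi}^{1+\eps}\le\cB(v,\xi)+C\omega\jp N^C .
\end{equation}
Indeed, let $t=|v-\xi|$. By \eqref{convex},
$\cB\gtrsim\omega(1+t/\rho)^{p-2}t^2$, which is $\gtrsim\omega t^{\min(p,2)}$ for
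$t\ge1$. By Proposition~\ref{profile}, $U(v)-|v|^p\lesssim\rho(1,v)^{p-2}$. The
latter is at most $\omega(1+t/\rho)^{p-2}$ if $p\ge2$, and at most $\omega\jp t$
if $p<2$. Young's inequality gives \eqref{absorb}.

\subsection{Expansion of the cost}
Let $\theta=1$, $k_0=0$, and write $\E_*=\E[\,\cdot\,|\cF_0]$. Let $(x,z)$ and
$(y,z')$ be the pairs given by Lemma~\ref{reference} for the two families. We
allow any joint law of the two pairs given $\cF_0$, and each pair may be
translated by a random element of $L\Z^2$. Put $v=y-x$.

\begin{proposition}\label{expansion}
There is an $\cF_0$-measurable variable $\cR$ with $\E|\cR|\lesssim\bar\omega$
such that, uniformly in the choices above,
\[
\E_*U(v)=\cJ+\cR
+\E_*\Bigl[\cB(v,\xi(z))+O\bigl(\omega(z)\jp{v-\xi(z)}^{1+\eps}\bigr)\Bigr].
\]
\end{proposition}

\begin{proof}
Since $z$ is conditionally uniform,
\[
\E_*U(v)=\cJ+\E_*\cB(v,\xi(z))+\E_*\bigl[\nabla u(z)\cdot(v-D(z))\bigr].
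\]
Recalling that $\nabla u=\sum_kg_k$, we split the last term using
\begin{equation}\label{split}
\nabla u\cdot(v-D)=\sum_kg_k\cdot(v-D_k)-\sum_k\nabla u_{k+1}\cdot d_k .
\end{equation}
Let $x_k=\Phi_k(x)$, $y_k=\Phi_k'(y)$ and $\Lambda=\jp{z'-z}$. By
Lemma~\ref{reference} and the bound on $[\bar a_k']_{2^k,\eps}$,
\begin{gather*}
|x_k-z|+|y_k-z|=O((k+1)\Lambda),\\
y_k-x_k=v-D_k(z)+O\bigl(2^{-k/5}+2^{-k\eps}\Lambda^\eps\bigr).
\end{gather*}
For $k=0$ the second relation gives $\Lambda\le|v-D(z)|+N\Lambda^\eps$. Hence
$\Lambda=O(\jp{v-\xi(z)})$, by Proposition~\ref{gauss}(b). By
Proposition~\ref{gauss}(a),
\[
\psi_k(y_k)-\psi_k(x_k)=g_k(z)\cdot(y_k-x_k)
+O\bigl(\omega_{k+1}(z)\,2^{-k\eps}((k+1)\Lambda)^{1+\eps}\bigr),
\]
and $\omega_{k+1}=O(\jp k^p\omega)$. Therefore
\[
g_k(z)\cdot(v-D_k(z))=\psi_k(y_k)-\psi_k(x_k)
+O\bigl(2^{-ck}\omega(z)\Lambda^{1+\eps}\bigr).
\]
The errors are summable in $k$. So the stated identity holds with
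\[
\cR=\sum_k\Bigl(\fint\psi_k\circ\Phi_k'\de\sigma_0'
-\fint\psi_k\circ\Phi_k\de\sigma_0-\fint\nabla u_{k+1}\cdot d_k\Bigr),
\]
which does not depend on the choices made.

The last terms in $\cR$ are controlled by Proposition~\ref{gauss}(c). For the
others, Lemma~\ref{push}(ii) and $\fint\psi_k=0$ give
\[
\fint\psi_k\circ\Phi_k\de\sigma_0
=\fint\psi_k\circ\Phi_k\de(\sigma_0-\mu_k)-\fint g_k\cdot\mathrm d\Gamma_1 .
\]
The first term has $L^2$ norm $\lesssim\eta_k^{1/2}\bar\omega$, by \eqref{poinc},
\eqref{crude} and Lemma~\ref{push}(i). The second has $L^1$ norm
$\lesssim2^{-k}\bar\omega$, because $\Gamma_1=O(2^{-k})$ and
$\sup_{B(z,1)}|g_k|=O(\omega_{k+1})$. The second family is treated in the same
way, and both bounds are summable.
\end{proof}

\subsection{Upper bound}
Glue the two pairs so that $z'=z$. Then $(x,y)$ is a coupling of $\sigma_0/n$ and
$\sigma_0'/n$. By Lemma~\ref{reference} and Proposition~\ref{gauss}(b),
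\[
v=a_0(x)-a_0'(y)+O(1)=D(z)+O(1)=\xi(z)+O(1).
\]
Since $|v|^p\le U(v)$, Proposition~\ref{expansion} gives
\[
\cW\le\cJ+\cR+\E_*[N\omega(z)].
\]

\subsection{Lower bound}
Now let $(x,y)$ be distributed according to an optimal matching, with
$|v|=\dd(x,y)$, and attach $z$ and $z'$ by gluing. Proposition~\ref{expansion}
and \eqref{absorb} give
\[
\cW=\E_*|v|^p\ge\cJ+\cR-\E_*[N\omega(z)].
\]
Together with the upper bound and Proposition~\ref{gauss}(b),(c), this proves, in
both cases (I) and (II),
\begin{equation}\label{final}
\E|\cW-\kappa_pT^{p/2}|\lesssim T^{p/2-1},\qquad T=1+hK .
\end{equation}
In case (I) we have $T=\ln n/(2\pi)+O(1)$, and \eqref{main1} follows.

\begin{remark}
The proof also applies to the matching of $\mu^n$ to $\mm$. One drops $\WW'$,
sets $a_k'=0$ and $y=z'$, and halves $h$. The result is \eqref{main1} for
$W_p^p(\mu^n,\mm)$, with $4\pi$ in place of $2\pi$. For $p=2$ this removes the
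factor $\ln\ln n$ from the estimate of \cite{GHO}.
\end{remark}

\subsection{The $q$-Poisson energy}
Take case (I), $\theta=0$ and any $k_0\le K$. For $t=4^{k_0}/n$, \eqref{energy}
shows that $n^{p/2}\cE_{n,t}$ has the law of
\[
\cE=\min\Bigl\{\fint|j|^p:\ \dv j=\mu_{k_0}-\mu'_{k_0}\Bigr\}.
\]
Let $j_k=a_k-a_k'$. Then $j_{k_0}$ is admissible, and $j_k=D_k+O(2^{-k/5})$ by
Lemma~\ref{compare}. The integral $\fint\nabla u\cdot j$ is the same for all
admissible $j$. So, for all of them,
\[
\fint U(j)=\cJ+\tilde\cR+\fint\cB(j,\xi),\qquad
\tilde\cR=\fint\nabla u\cdot(j_{k_0}-D).
\]
As in \eqref{split},
\[
\tilde\cR=\sum_k\fint\bigl(g_k\cdot(j_k-D_k)+g_k\cdot(j_{k_0}-j_k)
-\nabla u_{k+1}\cdot d_k\bigr).
\]
The first term has $L^1$ norm $\lesssim2^{-k/5}\bar\omega$. The second equals
\[
-\E_{k_0}\fint\psi_k\de\bigl((\sigma_0-\mu_k)-(\sigma_0'-\mu_k')\bigr),
\]
and has $L^2$ norm $\lesssim\eta_k^{1/2}\bar\omega$ by \eqref{poinc} and
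\eqref{crude}. The third is controlled by Proposition~\ref{gauss}(c). Thus
$\E|\tilde\cR|\lesssim\bar\omega$.

Testing with $j_{k_0}=\xi+O(1)$ gives $\cE\le\cJ+\tilde\cR+\fint N\omega$, while
\eqref{absorb} gives $\cE\ge\cJ+\tilde\cR-C\fint\omega$. Hence
$\E|\cE-\kappa_pT^{p/2}|\lesssim T^{p/2-1}$, where now
$T=\ln(1/t)/(2\pi)+O(1)$.

By \eqref{energy} and Jensen's inequality, $\cE_{n,t}$ is nonincreasing in $t$.
For general $t$, choose $k_0$ with $4^{k_0}\le nt<4^{k_0+1}$. Then $\cE_{n,t}$
lies between the energies of levels $k_0+1$ and $k_0$; if $k_0=K$ we use $0$ as
the lower bound. This proves \eqref{main2}.

\subsection{Optimality}
Let $K$, $T$ and $\bar\omega$ be as in case (I), with $k_0=0$. Write $\mathbb P$
for the law of the final points in that case. Write $\mathbb P_j$ for their law
in case (II) with $K-j$ in place of $K$, where $j$ is a fixed integer and $n$ is
large.

Under $\mathbb P_j$, the pairs $(X_i(0),Y_i(0))$ are i.i.d., with density
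$np_S(x-y)$ with respect to the uniform law, where $S=2\cdot4^{K-j}$. As $\cW$
does not depend on the labels, every event $A$ determined by $\cW$ satisfies
\[
\mathbb P_j(A)=\E[R\,\mathbf 1_A],\qquad
R=\frac1{n!}\sum_{\pi\in S_n}\prod_inp_S\bigl(X_i(0)-Y_{\pi(i)}(0)\bigr).
\]
We bound $\E R^2$ by a standard computation for permutation mixtures; compare
\cite{HN}. Let $\lambda_\zeta=e^{-2S|\zeta|^2}$ for $\zeta\in(2\pi/L)\Z^2$.
Expanding the square and integrating along cycles,
\[
\E R^2=\frac1{n!}\sum_{\pi\in S_n}\ \prod_{\text{cycles }\gamma\text{ of }\pi}\
\sum_\zeta\lambda_\zeta^{|\gamma|}.
\]
By the cycle index identity, this is the coefficient of $t^n$ in
$\prod_\zeta(1-t\lambda_\zeta)^{-1}$. Since $\lambda_0=1$ and $2S\ge4^{-j}n$,
\[
\E R^2\le\prod_{\zeta\ne0}(1-\lambda_\zeta)^{-1}\le C_j ,
\]
with $C_j$ independent of $n$.

By \eqref{final} and Markov's inequality, there is $C_0$, independent of $j$,
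such that for large $n$
\[
\mathbb P\bigl(\cW\ge\kappa_pT^{p/2}-C_0\bar\omega\bigr)\ge\tfrac12,\qquad
\mathbb P_j\bigl(\cW\le\kappa_p(T-hj)^{p/2}+C_0\bar\omega\bigr)\ge\tfrac12 .
\]
Fix $j$ with $\frac p2\kappa_phj>4C_0$. For large $n$, the second event is
contained in $A=\{\cW\le\kappa_pT^{p/2}-2C_0\bar\omega\}$. The Cauchy--Schwarz
inequality then gives $\mathbb P(A)\ge1/(4C_j)$. So, under $\mathbb P$, the
variable $\cW$ visits each of two half-lines at distance $C_0\bar\omega$ from one
another with probability bounded below. Hence $\E|\cW-a|\gtrsim\bar\omega$ for
every $a\in\R$, which is \eqref{main3}.\qed

\end{document}
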